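\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\var}[1]{\lVert #1\rVert_{\mathrm{var}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Singular integrals on regular curves in Carnot groups]{Sharp boundedness criteria for singular integrals on regular curves in Carnot groups}
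\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study singular integrals on $1$-Ahlfors regular curves in a nonabelian Carnot group with horizontal layer $V_1$. Let $p_1$ denote the horizontal part of $p$, and let
\[
K_\Phi(p)=\frac1{\|p\|}\,\Phi\!\left(\frac{\|p_1^{-1}p\|}{\|p\|}\right)
\]
with $\Phi\ge0$ nondecreasing. We prove that $K_\Phi$ gives an $L^2$-bounded operator on every regular curve exactly when $\Phi(u)=O(u^{2n})$ at zero, where $n$ is the least integer such that $\ad_v^nw=0$ for all $v,w\in V_1$. Zhang obtained this for continuous $\Phi$ in the first Heisenberg group. The critical exponent is not determined by the step: it equals $8$ in groups of arbitrarily large step.

In the first Heisenberg group we also treat nonnegative kernels without rotational symmetry. Under a Harnack condition, boundedness on all regular curves is equivalent to a packing condition on the circle of directions, which is strictly weaker than Zhang's pointwise condition.

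Finally, in every Carnot group, a $-1$-homogeneous $C^{1,1}$ kernel of arbitrary sign is bounded on all regular curves if and only if it is bounded on horizontal lines. In nonabelian groups no weaker modulus of continuity of the gradient suffices.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

By a theorem of David \cite{D84,D91}, smooth odd kernels of homogeneity $-1$ act boundedly on $L^2$ of every regular curve in Euclidean space. Chousionis and Li \cite{CL} discovered that in the Heisenberg group certain nonnegative kernels do so too, and Zhang \cite{Z} recently found the exact condition within a rotation invariant family. In this paper we extend Zhang's classification to all Carnot groups, find the condition that replaces it when rotation invariance is dropped, and prove the analogue of David's theorem in all Carnot groups.

Let $\G$ be a Carnot group of step $\kappa$, identified with its Lie algebra $V_1\oplus\dots\oplus V_\kappa$ by exponential coordinates. We write $p=p_1+\dots+p_\kappa$, so that $p^{-1}=-p$ and the dilations are $\delta_rp=\sum_kr^kp_k$. Fix a Euclidean norm $|\cdot|$ making the layers orthogonal, and a continuous homogeneous norm $\|\cdot\|$ for which $d(p,q)=\|p^{-1}q\|$ is a metric. Then $\|p\|\approx\max_k|p_k|^{1/k}$, and $\|\cdot\|$ is locally H\"older continuous. The first Heisenberg group $\HH$ is $\R^3$ with
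\[
[(x,y,z),(x',y',z')]=(0,0,xy'-yx'),\qquad \|(x,y,z)\|=\bigl((x^2+y^2)^2+z^2\bigr)^{1/4}.
\]

A \emph{regular curve} is a closed set $E\subset\G$ which is a Lipschitz image of a closed interval and satisfies $C_E^{-1}r\le\cH^1(E\cap B(p,r))\le C_Er$ for $p\in E$ and $0<r\le\diam E$. All balls are closed. A \emph{kernel} is a real Borel function on $\G\setminus\{0\}$ with $|K(p)|\lesssim\|p\|^{-1}$. We call $K$ \emph{bounded on $E$} if the operators
\[
T_{K,E,\eps}f(p)=\int_{\{q\in E:\,d(p,q)>\eps\}}K(p^{-1}q)f(q)\,d\cH^1(q)
\]
are bounded on $L^2(\cH^1|_E)$ uniformly in $\eps>0$. If $K\ge0$ and $E$ is compact, this forces the \emph{energy} $\iint_{E\times E}K(p^{-1}q)\,d\cH^1d\cH^1$ to be finite.

\begin{definition}
Put $K^{(r)}=rK\circ\delta_r$. The kernel $K$ is \emph{homogeneous} if $K^{(r)}=K$ for all $r>0$. It is \emph{uniformly $C^{0,\sigma}$}, or \emph{uniformly $C^{1,1}$}, if the family $(K^{(r)})_{r>0}$ is bounded in that Euclidean class on each compact subset of $\G\setminus\{0\}$.
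\end{definition}

For a locally bounded Borel function $\Phi:[0,\infty)\to[0,\infty)$, set
\[
\theta(p)=\frac{\|p_1^{-1}p\|}{\|p\|},\qquad K_\Phi(p)=\frac{\Phi(\theta(p))}{\|p\|}.
\]
The function $\theta$ is bounded, and in $\HH$ it equals $|z|^{1/2}/\|p\|$. When $\Phi(u)=u^\alpha$ we write $K_\alpha$. These are the vertical Riesz kernels of \cite{CL,CLZi}.

In $\HH$, boundedness on regular curves was proved for $K_8$ in \cite{CL} and for $K_4$ by F\"assler and Orponen \cite{FO}. Chousionis, Li and Zhang \cite{CLZ26} found counterexamples for $\alpha<2$. Zhang \cite{Z} then proved that, for continuous nondecreasing $\Phi$, the kernel $K_\Phi$ is bounded on all regular curves in $\HH$ precisely when $\Phi(u)=O(u^4)$. In general groups, Chousionis, Li and Zimmerman \cite{CLZ19} obtained boundedness for one large exponent depending on the step. The power $2\kappa$ occurs in their curvature estimates and in Li's traveling salesman theorem \cite{Li}, which makes it a natural guess for the threshold. The threshold is in fact given by a different invariant.

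\begin{definition}
Let $n=n(\G)$ be the least positive integer such that $\ad_v^nw=0$ for all $v,w\in V_1$.
\end{definition}

If $\G$ is nonabelian, then $2\le n\le\kappa$. We have $n=\kappa$ in step two and in free Carnot groups, but there are groups of every step $\kappa\ge4$ with $n=4$; see Remark~\ref{rem:GS}.

For nonabelian $\G$, fix orthonormal $v,w\in V_1$ with $\ad_v^{n-1}w\ne0$. In $\HH$ we take $v=(1,0,0)$ and $w=(0,1,0)$. Given a measurable \emph{slope} $b:[0,1]\to[-1,1]$, let $\gamma_b$ be the horizontal lift, starting at $0$, of the graph $t\mapsto tv+(\int_0^tb)w$. Then $\gamma_b$ is bi-Lipschitz, so $\Gamma_b=\gamma_b([0,1])$ is a regular curve. It is $C^1$ if $b$ is continuous.

\begin{theorem}\label{thm:profile}
Let $\G$ be a nonabelian Carnot group, let $n=n(\G)$, and let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing. These conditions are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
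\item $\Phi(u)=O(u^{2n})$ as $u\downarrow0$.
\item $K_\Phi$ is bounded on every regular curve in $\G$.
\item For some $\eta\in(0,1]$, $K_\Phi$ is bounded on $\Gamma_b$ whenever $b$ is continuous and $|b|\le\eta$.
\end{enumerate}
When \textup{(i)} fails, there are continuous slopes $b$ of arbitrarily small supremum norm such that $\Gamma_b$ has infinite energy. In particular, $K_\alpha$ is bounded on all regular curves if and only if $\alpha\ge2n$, and a single $C^1$ curve is a counterexample for all $\alpha<2n$.
\end{theorem}

The case $\G=\HH$ contains both main theorems of \cite{Z}. There, (i) says that $K_\Phi\lesssim K_4$, and one might expect this inequality to characterize boundedness for all nonnegative homogeneous kernels. It does not: we shall see that
\begin{equation}\label{eq:Kstar}
K_*(x,y,z)=\frac{(|z|-|xy|)_+}{\|(x,y,z)\|^3}
\end{equation}
is bounded on all regular curves, although $K_*=K_2$ on the plane $y=0$. To state the correct condition, write a homogeneous kernel on $\HH$ as
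\[
K(p)=\frac{\Omega(\phi,h)}{\|p\|},\qquad \phi=\arg(x+iy),\quad h=\frac z{\|p\|^2}\in[-1,1],
\]
with $\phi$ arbitrary on the vertical axis. Let $J(\phi,h)\subset\R/2\pi\mathbb Z$ be the closed arc with center $\phi$ and length $|h|$.

\begin{theorem}\label{thm:packing}
Let $K\ge0$ be a continuous homogeneous kernel on $\HH$ vanishing on $\{z=0\}$. Then $K$ is bounded on every regular curve if
\begin{equation}\label{eq:packing}
\sup\sum_k\frac{\Omega(\phi_k,h_k)}{|h_k|}<\infty,
\end{equation}
where the supremum runs over finite families with $h_k\neq0$ and pairwise disjoint arcs $J(\phi_k,h_k)$. Suppose in addition that, for some $A\ge1$ and all sufficiently small $h\ne0$,
\begin{equation}\label{eq:harnack}
\Omega(\phi,h)\le A\,\Omega(\phi',h')\quad\text{whenever }|\phi-\phi'|\le|h|\text{ and }\tfrac12\le h'/h\le2 .
\end{equation}
Then \eqref{eq:packing} is also necessary: if it fails, a compact regular $C^1$ curve has infinite energy.
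\end{theorem}

When $\Omega$ is independent of $\phi$, condition \eqref{eq:packing} reduces to $\Omega=O(h^2)$, that is, to $K\lesssim K_4$. The next result shows that neither the monotonicity in Theorem~\ref{thm:profile} nor the hypothesis \eqref{eq:harnack} can be omitted.

\begin{proposition}\label{prop:spikes}
There is a Lipschitz function $\Phi\ge0$ with $\Phi(0)=0$ and $\limsup_{u\downarrow0}\Phi(u)/u^4=\infty$ such that $K_\Phi$ is bounded on every regular curve in $\HH$.
\end{proposition}

We do not obtain an explicit criterion for kernels satisfying neither hypothesis.

We turn to kernels of arbitrary sign. F\"assler and Orponen \cite{FO} proved David's theorem in $\HH$ for $C^\infty$ kernels that are odd or horizontally odd. They asked whether, for smooth homogeneous kernels, uniform boundedness on horizontal lines is enough \cite[Question 1]{FO}. For $C^\infty$ kernels on $\HH$ this can be deduced from their results by splitting the kernel according to parity, whereas the examples of \cite{CLZ26,Z} show that it fails for less regular kernels. In general Carnot groups it was known for $C^{1,\alpha}$ curves \cite{CLZi}. We answer the question in all Carnot groups and identify the smoothness it requires.

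\begin{theorem}\label{thm:signed}
Let $\G$ be a Carnot group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Suppose that $K$ is uniformly $C^{0,1}$, and that $K(p)+K(p^{-1})$ is uniformly $C^{1,1}$ and vanishes on $V_1\setminus\{0\}$. Then $K$ is bounded on every regular curve.
\item A homogeneous kernel in $C^{1,1}_{\rm loc}(\G\setminus\{0\})$ is bounded on every regular curve if and only if it is bounded on every line $\R e$ with $e\in V_1\setminus\{0\}$.
\item If $\G$ is nonabelian, then \textup{(b)} fails with $C^{1,\omega}$ in place of $C^{1,1}$, for every concave modulus of continuity $\omega$ such that $\omega(t)/t\to\infty$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

Part (a) covers the odd and the horizontally odd kernels of \cite{FO}. For odd kernels it asks only for Lipschitz continuity; compare Tolsa's Euclidean theorem for $C^2$ kernels \cite{T09}.

We outline the proofs. The flatness of an arc is measured by a coefficient $\beta$, the $3/2$-variation of the difference between its horizontal projection and the chord. Because $3/2>1$, these coefficients satisfy a square function estimate. Because $3/2<2$, they control every layer of the lift, and the endpoint lies within distance $O(\beta^{1/n})$ of the horizontal one. This leads to $T1$ estimates on the parameter line, which we transfer to regular curves. For the lower bounds, we regard the largest possible energy of a graph as a function of its mean slope. If this function is bounded, then it is concave, and its second differences dominate the energies of corners. This gives a packing condition.

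Several ingredients come from earlier work. The use of square functions of flatness goes back to Jones \cite{J}, and the control of lifts by variation norms to Young \cite{Y} and Lyons \cite{Ly}. The transfer adapts David's method of big pieces and good-$\lambda$ inequalities \cite{D84,D91}, used in $\HH$ in \cite{FO}; our version needs no extension of the pieces to intrinsic graphs. Half derivatives, as in Proposition~\ref{prop:signed}, were used for Calder\'on commutators in \cite{HMP}. Lemma~\ref{lem:overshoot} is in the spirit of the quantitative monotonicity of \cite{CKN}, and the concavity argument is an instance of the Bellman function method \cite{Bu}. Testing a corner on a rectangle of pairs, superposing separated scales, and the final smoothing and gluing are taken from \cite{Z}.

Section~\ref{sec:lifts} contains the estimates for lifts, and Section~\ref{sec:testing} the transfer to regular curves. The boundedness results, including Proposition~\ref{prop:spikes}, are proved in Section~\ref{sec:upper}. Section~\ref{sec:lower} gives the lower bound and concludes the proofs of the three theorems.

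\section{Horizontal lifts}\label{sec:lifts}

In this section we expand the increments of a horizontal curve in terms of the coefficients $\beta$, and estimate these coefficients on average.

If a locally Lipschitz curve $\zeta$ in the Lie group $\G$ has left logarithmic derivative $\xi$, then in exponential coordinates
\begin{equation}\label{eq:ode}
\zeta'=\xi+\sum_{l\ge1}c_l\ad_\zeta^l\xi ,
\end{equation}
with universal coefficients $c_l$. The sum is finite, and the equation is solved one layer at a time. A \emph{control} is a measurable map $g:\R\to V_1$ with $|g|\le L$, and a \emph{lift} of $g$ is a curve $\gamma$ with left logarithmic derivative $g$. We fix $L\ge2$ so large that every $1$-Lipschitz curve in $(\G,d)$ is a lift of a control; see \cite{P}. The curve $\gamma_b$ is a lift of $v+bw$. Implicit constants may always depend on $\G$ and its two norms.

For $s\in\R$, $r>0$ and $0\le t\le1$, put
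\begin{gather*}
P(s,r)=\delta_{1/r}\bigl(\gamma(s)^{-1}\gamma(s+r)\bigr),\qquad m(s,r)=\int_0^1g(s+ru)\,du,\\
X_{s,r}(t)=\int_0^t\bigl(g(s+ru)-m(s,r)\bigr)\,du,\qquad \beta(s,r)=\var{X_{s,r}} .
\end{gather*}
Here $\var f=\sup(\sum_i|f(t_{i+1})-f(t_i)|^{3/2})^{2/3}$, the supremum being over partitions of $[0,1]$. We often omit $(s,r)$. Note that $m$ is the horizontal part of $P$, that $X(0)=X(1)=0$, and that $|P|+\beta\lesssim1$. For Lipschitz functions $f_1,f_2$, Young's inequality \cite{Y} gives
\begin{equation}\label{eq:young}
\Bigl\lVert\int_0^{\,\cdot}f_1\,df_2\Bigr\rVert_{\rm var}\lesssim\bigl(|f_1(0)|+\var{f_1}\bigr)\var{f_2}.
\end{equation}

The first lemma explains the appearance of $n(\G)$.

\begin{lemma}\label{lem:expansion}
The element $Z=m^{-1}P$ satisfies
\begin{equation}\label{eq:expansion}
Z=\sum_{j=1}^{n-1}\frac1{j!}\ad_m^j\int_0^1(t-1)^jX'(t)\,dt+O(\beta^2),\qquad \|Z\|\lesssim\beta^{1/n}.
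\end{equation}
In particular $|P-m|\lesssim\beta$, and the second layer of $P$ is
\begin{equation}\label{eq:area}
P_2=Z_2=-\Bigl[m,\int_0^1X\Bigr]+O(\beta^2).
\end{equation}
\end{lemma}

\begin{proof}
Consider the group product
\[
\zeta(t)=m^{-1}\cdot\delta_{1/r}\bigl(\gamma(s)^{-1}\gamma(s+rt)\bigr)\cdot\bigl((1-t)m\bigr).
\]
It joins $0$ to $Z$, and its left logarithmic derivative is
\[
\xi(t)=e^{(t-1)\ad_m}g(s+rt)-m=e^{(t-1)\ad_m}X'(t)=\sum_{j=0}^{n-1}\frac{(t-1)^j}{j!}\ad_m^jX'(t).
\]
Thus $\Xi(t)=\int_0^t\xi$ takes values in $V_1\oplus\dots\oplus V_n$, and $\var\Xi\lesssim\beta$ by \eqref{eq:young}. By \eqref{eq:ode}, $\zeta_k-\Xi_k$ is a linear combination of integrals
\[
\int_0^t[\zeta_{k_1},[\dots,[\zeta_{k_l},d\Xi_{k_0}]\dots]],\qquad l\ge1,\quad k_0+\dots+k_l=k,\quad k_0\le n.
\]
Since $1+\sum_{i\ge1}\lceil k_i/n\rceil\ge\max(2,\lceil k/n\rceil)$ and $\beta\lesssim1$, induction on $k$ and \eqref{eq:young} give
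\[
\var{\zeta_k}\lesssim\beta^{\lceil k/n\rceil},\qquad \var{\zeta_k-\Xi_k}\lesssim\beta^2 .
\]
Evaluation at $t=1$ proves \eqref{eq:expansion}. The other assertions follow from $P=m\cdot Z$, $Z_1=0$ and an integration by parts.
\end{proof}

For a function $u$ on $\R\times(0,\infty)$, write
\[
\tn u^2=\int_0^\infty\!\!\int_\R|u(s,r)|^2\,\frac{ds\,dr}r,\qquad D_\tau u(s,r)=u(s+\tau r,r)-u(s,r).
\]
We repeatedly use the invariance of $ds\,dr/r$ under the maps $(s,r)\mapsto(s+cr,c'r)$, $c'>0$. Fourier transforms are taken in $s$. By Plancherel's theorem,
\begin{equation}\label{eq:plancherel}
\widehat u(\xi,r)=\mathfrak m(r\xi)\widehat g(\xi)\quad\Longrightarrow\quad\tn u^2\le\|g\|_2^2\int_\R|\mathfrak m(\lambda)|^2\frac{d\lambda}{|\lambda|}.
\end{equation}
The multiplier $\mathfrak m$ corresponding to $u=m$ is $\mathfrak e(\lambda)=\int_0^1e^{i\lambda t}\,dt$.

The next lemma supplies the two square function estimates that we need.

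\begin{lemma}\label{lem:square}
For every compactly supported control and every $\tau\in\R$,
\[
\tn\beta\lesssim\|g\|_2,\qquad \tn{D_\tau P}\lesssim\min\bigl(|\tau|^{3/4},|\tau|^{1/4}\bigr)\|g\|_2 .
\]
\end{lemma}

\begin{proof}
Let $\Delta(s,r)=m(s,r/2)-m(s+r/2,r/2)$. Its multiplier is $O(\min(|\lambda|,|\lambda|^{-1}))$, so $\tn\Delta\lesssim\|g\|_2$. Integrating the Haar expansion of $X'$ gives $X=\sum_{k\ge0}X_{(k)}$, where $X_{(k)}$ is, on $[i2^{-k},(i+1)2^{-k}]$, a tent with peak $2^{-k-2}\Delta_{k,i}$, and $\Delta_{k,i}=\Delta(s+i2^{-k}r,2^{-k}r)$. As $X_{(k)}$ vanishes at the endpoints of these intervals,
\[
\var{X_{(k)}}\lesssim2^{-k}\Bigl(\sum_{i<2^k}|\Delta_{k,i}|^{3/2}\Bigr)^{2/3}\le2^{-k/3}\Bigl(2^{-k}\sum_{i<2^k}|\Delta_{k,i}|^2\Bigr)^{1/2}.
\]
Hence $\tn\beta\lesssim\sum_k2^{-k/3}\tn\Delta\lesssim\|g\|_2$.

For the second estimate we may assume $\tau>0$. If $\tau\ge1$, the multiplier of $D_\tau m$ is $O(\min(|\tau\lambda|,1,|\lambda|^{-1}))$. Since $|P-m|\lesssim\beta$, we get $\tn{D_\tau P}\lesssim\sqrt{\log(2\tau)}\,\|g\|_2$.

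If $\tau<1$, put $P_-=P(s,\tau r)$ and $P_+=P(s+r,\tau r)$. Then
\[
D_\tau P=(\delta_\tau P_-)^{-1}\cdot P\cdot\delta_\tau P_+-P .
\]
The right side is a polynomial in $(\tau,P_-,P,P_+)$. It vanishes when $\tau=0$, and also when $P_-=P=P_+\in V_1$. Therefore
\[
|D_\tau P|\lesssim\tau\bigl(|P_--m|+|P-m|+|P_+-m|\bigr),\qquad m=m(s,r).
\]
Replacing $P_-,P,P_+$ in the parentheses by their horizontal parts causes errors of $\tn\cdot$-norm $O(\tn\beta)$. The remaining differences have multipliers $\mathfrak e(\tau\lambda)-\mathfrak e(\lambda)$ and $e^{i\lambda}\mathfrak e(\tau\lambda)-\mathfrak e(\lambda)$, which are $O(\min(|\lambda|,1,|\tau\lambda|^{-1}))$. Thus $\tn{D_\tau P}\lesssim\tau\sqrt{\log(2/\tau)}\,\|g\|_2$.
\end{proof}

The kernel $K_*$ requires a first order estimate. It rests on the fact that each horizontal coordinate of the curve is almost monotone on most intervals.

\begin{lemma}\label{lem:overshoot}
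In $\HH$, write $P=(m^1,m^2,z)$. For every compactly supported control,
\[
\iint\bigl(|z|-|m^1m^2|\bigr)_+\frac{ds\,dr}r\lesssim\|g\|_1 .
\]
\end{lemma}

\begin{proof}
For $i=1,2$, let $f_i(t)=tm^i+X^i(t)$, and let $o_i(s,r)$ be the mean over $t\in[0,1]$ of the distance from $f_i(t)$ to the segment with endpoints $0$ and $m^i$. Since $\int X^i=\int(f_i-m^i/2)$, we have $|\int X^i|\le|m^i|/2+o_i$. So \eqref{eq:area} gives
\[
|z|\le|m^1m^2|+C(o_1+o_2+\beta^2).
\]
By Lemma~\ref{lem:square}, $\tn\beta^2\lesssim\|g\|_1$. To estimate $o_i$, set
\[
e(s,r)=\tfrac12|m^i(s,r/2)|+\tfrac12|m^i(s+r/2,r/2)|-|m^i(s,r)|\ge0 .
\]
Then $\int e\,ds=N(r/2)-N(r)$, where $N(r)=\|m^i(\cdot,r)\|_1\le\|g\|_1$. Telescoping yields $\iint e\,ds\,dr/r\le\|g\|_1\log2$.

To a dyadic interval $Q=[j2^{-k},(j+1)2^{-k}]$ associate the segment joining the values of $f_i$ at its endpoints. The value of $f_i$ at the midpoint of $Q$ has distance $e_Q=2^{-k-1}e(s+j2^{-k}r,2^{-k}r)$ from this segment. Hence the segments of both children lie within $e_Q$ of the segment of $Q$. It follows that $f_i(t)$ lies within $\sum_{Q\ni t}e_Q$ of the segment of $[0,1]$, and so $o_i\le\sum_Q|Q|e_Q$. Consequently
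\[
\iint o_i\,\frac{ds\,dr}r\le\sum_{k\ge0}2^{-k-1}\iint e\,\frac{ds\,dr}r\le\|g\|_1.\qedhere
\]
\end{proof}

\section{A testing condition for regular curves}\label{sec:testing}

In this section we reduce boundedness on regular curves to an estimate on the parameter line.

Let $K$ be uniformly $C^{0,\sigma}$ for some $\sigma\in(0,1]$. A \emph{cutoff} is an even function $\chi\in C_c^\infty(\G\setminus\{0\})$ with $0\le\chi\le1$. We say that $K$ satisfies the \emph{testing condition} if, for every cutoff and both choices of sign in $H_r(p)=\chi(p)K^{(r)}(\pm p)$,
\begin{equation}\label{eq:testing}
\int_I\biggl|\int_\eps^{|I|}\Bigl(H_r\bigl(P(s,r)\bigr)+H_r\bigl(-P(s-r,r)\bigr)\Bigr)\frac{dr}r\biggr|\,ds\le C_\chi|I|
\end{equation}
for all intervals $I$, all $\eps\in(0,|I|)$ and all controls. The left side depends only on $g|_{3I}$, so it suffices to consider controls supported in $3I$.

\begin{proposition}\label{prop:transfer}
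If $K$ satisfies the testing condition, then $K$ is bounded on every regular curve $E$, with a bound depending only on $K$ and $C_E$.
\end{proposition}

In the proof, constants may depend on $K$ and $C_E$. If $E$ is bounded, we add to it a horizontal line through one of its points. After a controlled increase of $C_E$, we may thus assume that $E$ is closed, path connected, unbounded and $1$-Ahlfors regular. Put $\mu=\cH^1|_E$.

Fix a Lipschitz function $\varphi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For a finite signed measure $\nu$, define
\[
K^\eps(p,q)=\varphi\bigl(d(p,q)/\eps\bigr)K(p^{-1}q),\qquad T^*\nu(p)=\sup_{\eps>0}\Bigl|\int K^\eps(p,q)\,d\nu(q)\Bigr|.
\]
By scaling to $d(p,q)=1$ one sees that, uniformly in $\eps$,
\begin{equation}\label{eq:CZ}
|K^\eps(p,q)-K^\eps(p',q)|+|K^\eps(q,p)-K^\eps(q,p')|\lesssim\frac{d(p,p')^\sigma}{d(p,q)^{1+\sigma}}\quad\text{if }d(p,p')\le\tfrac12d(p,q).
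\end{equation}

We first obtain a weak type estimate on a large part of each ball.

\begin{lemma}\label{lem:piece}
Assume the testing condition. For $p\in E$ and $r>0$ there is a compact set $F\subset E\cap B(p,r)$ with $\mu(F)\ge r/2$ such that
\[
\mu\bigl(F\cap\{T^*\nu>\lambda\}\bigr)\lesssim\|\nu\|/\lambda
\]
for all $\lambda>0$ and all finite signed measures $\nu$ on $\G$.
\end{lemma}

\begin{proof}
\emph{The set $F$.} There is an arc in $E\cap B(p,r)$ from $p$ to a point at distance $r$ from $p$. Its length $\ell$ equals its $\mu$-measure, so $\ell\le C_Er$. Let $\gamma$ parametrize it by arc length, and extend $\gamma$ by constants to $\R$. Put $c=1/(2C_E)$ and $u(t)=d(p,\gamma(t))-ct$, and let
\[
F_0=\{t\in[0,\ell]:u(t)=\max\nolimits_{[0,t]}u\},\qquad F=\gamma(F_0).
\]
On $F_0$ the function $u$ is nondecreasing and $1$-Lipschitz, and $u(F_0)\supset[0,r/2]$. Hence $\mu(F)=|F_0|\ge r/2$ and
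\[
c|s-t|\le d(\gamma(s),\gamma(t))\le|s-t|\qquad(s,t\in F_0).
\]

\emph{An operator on the line.} Choose a cutoff with $\chi=1$ on $\{c\le\|q\|\le1\}$, and for distinct $s,t\in\R$ let
\[
k(s,t)=\chi\bigl(\delta_{1/|t-s|}(\gamma(s)^{-1}\gamma(t))\bigr)\,K\bigl(\gamma(s)^{-1}\gamma(t)\bigr).
\]
The first factor has partial derivatives $O(|s-t|^{-1})$, by scaling, and it vanishes unless $d(\gamma(s),\gamma(t))\approx|s-t|$. Together with \eqref{eq:CZ}, this shows that $k$ is a standard Calder\'on--Zygmund kernel on $\R$. The same holds, uniformly in $\eps$, for $k^\eps(s,t)=\varphi(d(\gamma(s),\gamma(t))/\eps)k(s,t)$.

The inner integral in \eqref{eq:testing} is the integral of $k(s,t)$, or of $k(t,s)$, over $\eps<|t-s|<|I|$. Since $\int_I\int_{3I\setminus I}|s-t|^{-1}\,dt\,ds\lesssim|I|$, the truncated operators $S_\eps$ with kernel $k\1_{|s-t|>\eps}$ and their transposes satisfy $\int_I|S_\eps\1_I|\lesssim|I|$. By the $T1$ theorem \cite{DJ} they are uniformly bounded on $L^2(\R)$. The associated maximal operator is then bounded on $L^2(\R)$ and maps finite measures to $L^{1,\infty}(\R)$; see \cite[Chapter 2]{T14}. Both bounds also hold for
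\[
k^*\nu_0(s)=\sup_\eps\Bigl|\int k^\eps(s,t)\,d\nu_0(t)\Bigr|,
\]
because $k^\eps$ differs from $k\1_{|s-t|>\eps}$ only where $|s-t|\approx\eps$. Moreover, $k^\eps(s,t)=K^\eps(\gamma(s),\gamma(t))$ on $F_0\times F_0$.

\emph{Moving $\nu$ to the line.} For $q\in\G$, let $\rho=\dist(q,F)$, and let $t_q$ be the least point of $F_0$ with $d(q,\gamma(t_q))=\rho$. Let $\omega_q$ be the uniform probability measure on $[t_q-\rho,t_q+\rho]$, a point mass if $\rho=0$. We claim that
\begin{equation}\label{eq:move}
\int_{F_0}\sup_\eps\Bigl|K^\eps(\gamma(s),q)-\int k^\eps(s,t)\,d\omega_q(t)\Bigr|\,ds\lesssim1 .
\end{equation}
The integrand vanishes if $\rho=0$, so let $\rho>0$. Where $|s-t_q|>2\rho/c$, both terms are within $C\rho^\sigma|s-t_q|^{-1-\sigma}$ of $k^\eps(s,t_q)$, and this error has bounded integral. The remaining $s$ form a set of measure $O(\rho)$. There the first term is $O(1/\rho)$, and the second contributes at most $C\rho^{1/2}\|k^*\omega_q\|_2\lesssim1$. This proves \eqref{eq:move}.

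With $\nu_0=\int\omega_q\,d\nu(q)$, we conclude that $T^*\nu\circ\gamma$ is at most $k^*\nu_0$ on $F_0$, up to an error of $L^1(F_0)$-norm $O(\|\nu\|)$. Since $\|\nu_0\|\le\|\nu\|$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Let $f$ be bounded with compact support. Write $T^*f=T^*(f\mu)$ and $Mf(p)=\sup_rr^{-1}\int_{B(p,r)}|f|\,d\mu$. The function $T^*f$ is lower semicontinuous and is $O(\|p\|^{-1})$ at infinity. For $\lambda,\tau,\tau'>0$ consider the subsets of $E$
\[
U=\{T^*f>\lambda\},\qquad W=\{T^*f>(1+\tau)\lambda,\ Mf\le\tau'\lambda\}.
\]
We show that, if $\tau'/\tau$ is small enough, then
\begin{equation}\label{eq:goodlambda}
\mu(W)\le(1-c_0)\mu(U),\qquad c_0=1/(20C_E).
\end{equation}
By the $5r$-covering lemma there are disjoint balls $B_i=B(q_i,r_i)$, with $q_i\in U$ and $r_i=\frac12\dist(q_i,E\setminus U)$, such that $\mu(U)\le5C_E\sum r_i$. As $B_i\cap E\subset U$, it suffices to prove $\mu(B_i\setminus W)\ge r_i/4$. Let $F\subset B_i$ be given by Lemma~\ref{lem:piece}. We may assume that $B_i$ meets $W$, so that $Mf\le\tau'\lambda$ at some point of $B_i$.

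Put $f_1=f\1_{10B_i}$ and $f_2=f-f_1$, so that $\|f_1\|_{L^1(\mu)}\lesssim\tau'\lambda r_i$. Choose $q\in E\setminus U$ with $d(q,q_i)=2r_i$. The truncated integral of $f_2$ at $q$ is independent of $\eps\le r_i$, while that of $f_1$ is $O(\tau'\lambda)$ for $\eps\ge r_i$. Hence $T^*f_2(q)\le\lambda+C\tau'\lambda$. By \eqref{eq:CZ} the same bound holds throughout $B_i$, with a larger $C$. For small $\tau'/\tau$ we therefore have
\[
\mu(F\cap W)\le\mu\bigl(F\cap\{T^*f_1>\tau\lambda/2\}\bigr)\le C\tau'r_i/\tau\le r_i/4 .
\]
This proves \eqref{eq:goodlambda}.

Fix $\tau$ with $(1+\tau)^2(1-c_0)<1$. Integrate \eqref{eq:goodlambda} against $\lambda\,d\lambda$ over $(0,\Lambda)$. Since $\min(T^*f,\Lambda)\in L^2(\mu)$, we may absorb the right side and let $\Lambda\to\infty$. This gives $\|T^*f\|_2\lesssim\|Mf\|_2\lesssim\|f\|_2$. Finally, $|T_{K,E,\eps}f|\le T^*f+CMf$.
\end{proof}

For nonnegative homogeneous kernels, the testing condition follows from a simpler one.

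\begin{corollary}\label{cor:positive}
Let $K\ge0$ be homogeneous and locally H\"older continuous. Suppose that for every $c>0$ and every compactly supported control,
\[
\iint_{\{\|P\|\ge c\}}\bigl(K(P)+K(-P)\bigr)\frac{ds\,dr}r\le C_c\|g\|_1 .
\]
Then $K$ is bounded on every regular curve $E$, with a bound depending only on $K$ and $C_E$.
\end{corollary}

\begin{proof}
Each cutoff is supported in some set $\{\|p\|\ge c\}$, and $\|g\|_1\lesssim|I|$ for controls supported in $3I$. So \eqref{eq:testing} holds.
\end{proof}

\section{The upper bounds}\label{sec:upper}

In this section we verify the testing condition for three classes of kernels. We begin with the two kernels that will serve as majorants.

\begin{proposition}\label{prop:majorants}
The kernel $K_{2n}$ on $\G$ and the kernel $K_*$ on $\HH$ are bounded on every regular curve $E$, with bounds depending only on $C_E$.
\end{proposition}

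\begin{proof}
Both kernels are homogeneous and locally H\"older continuous. If $\|P\|\ge c$, Lemma~\ref{lem:expansion} gives $K_{2n}(P)\lesssim_c\|Z\|^{2n}\lesssim\beta^2$. Reversing the arc replaces $P$ by $-P$ and $X(t)$ by $X(1-t)$, so $K_{2n}(-P)$ obeys the same bound. Now apply Lemma~\ref{lem:square} and Corollary~\ref{cor:positive}. For the even kernel $K_*$, use Lemma~\ref{lem:overshoot} instead.
\end{proof}

For signed kernels there are terms of first order in $\beta$, and cancellation is needed to sum them over the scales.

\begin{proposition}\label{prop:signed}
A kernel as in Theorem~\ref{thm:signed}\textup{(a)} satisfies the testing condition.
\end{proposition}

\begin{proof}
Let $g$ be supported in $3I$, so that $\|g\|_2^2\lesssim|I|$. Put $G_r(p)=H_r(p)+H_r(-p)$ and $u(s,r)=H_r(-P(s,r))$. The inner integral in \eqref{eq:testing} equals $S_1-S_2$, where
\[
S_1(s)=\int_\eps^{|I|}G_r(P(s,r))\frac{dr}r,\qquad S_2(s)=\int_\eps^{|I|}\bigl(u(s,r)-u(s-r,r)\bigr)\frac{dr}r .
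\]

\emph{The term $S_2$.} We have $\widehat{S_2}(\xi)=\int_\eps^{|I|}(1-e^{-ir\xi})\widehat u(\xi,r)\,dr/r$. Recall that $\int_0^\infty|1-e^{i\tau\lambda}|^2\tau^{-2}\,d\tau=\pi|\lambda|$. Using this identity twice, together with the Cauchy--Schwarz inequality, we get
\[
|\widehat{S_2}(\xi)|^2\le\pi\int_0^\infty|r\xi|\,|\widehat u(\xi,r)|^2\frac{dr}r=\int_0^\infty\!\!\int_0^\infty|\widehat{D_\tau u}(\xi,r)|^2\,\frac{dr}r\frac{d\tau}{\tau^2}.
\]
The functions $H_r$ are uniformly Lipschitz, so $|D_\tau u|\lesssim|D_\tau P|$. By Lemma~\ref{lem:square},
\[
\|S_2\|_2^2\lesssim\|g\|_2^2\int_0^\infty\min(\tau^{3/2},\tau^{1/2})\frac{d\tau}{\tau^2}\lesssim|I| .
\]
Hence $\int_I|S_2|\lesssim|I|$.

\emph{The term $S_1$.} The functions $G_r$ are bounded in $C^{1,1}$ and vanish on $V_1$. Expand $G_r(m\cdot Z)$ to first order in $Z$ and insert \eqref{eq:expansion}. Up to an error $O(\beta^2)$, which is harmless by Lemma~\ref{lem:square}, $G_r(P)$ is a finite sum of products $AQ$, where
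\[
A(s,r)=a_r(m(s,r)),\qquad Q(s,r)=\int_0^1\psi(t)g^i(s+rt)\,dt .
\]
Here the $a_r$ are uniformly bounded and uniformly Lipschitz on $\{|m|\le L\}$, $g^i$ is a coordinate of $g$, and $\psi$ is $(t-1)^j$ minus its mean over $[0,1]$. Thus $|D_\tau A|\lesssim|D_\tau P|$, and the multiplier of $Q$ is $O(\min(|\lambda|,|\lambda|^{-1}))$. Set $A=0$ for $r\notin[\eps,|I|]$. It remains to show that
\begin{equation}\label{eq:para}
\Bigl|\iint f(s)A(s,r)Q(s,r)\frac{ds\,dr}r\Bigr|\lesssim|I|\qquad\text{whenever }|f|\le\1_I .
\end{equation}

Take an even Schwartz function $\varrho_0$ whose Fourier transform is nonnegative, compactly supported away from $0$, and positive on $[1,2]$. Let $\varrho(\tau)=\sum_{k\in\mathbb Z}2^{-|k|/2}2^{-k}\varrho_0(2^{-k}\tau)$. Then
\[
\widehat\varrho(\lambda)\approx\min(|\lambda|,|\lambda|^{-1})^{1/2},\qquad\int|\varrho(\tau)|(1+|\tau|^{1/4})\,d\tau<\infty .
\]
The operator $\mathcal Lu(s,r)=\int\varrho(\tau)u(s+\tau r,r)\,d\tau$ is symmetric. Dividing multipliers and using \eqref{eq:plancherel}, we can write $Q=\mathcal LQ'$ with $\tn{Q'}\lesssim\|g\|_2$. Also
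\[
\mathcal L(fA)=A\,\mathcal Lf+\int\varrho(\tau)f(s+\tau r)\,D_\tau A\,d\tau .
\]
So $\tn{\mathcal L(fA)}\lesssim\|f\|_2+\|g\|_2$, by \eqref{eq:plancherel} and Lemma~\ref{lem:square}. The left side of \eqref{eq:para} is at most $\tn{\mathcal L(fA)}\,\tn{Q'}\lesssim|I|$.
\end{proof}

The last class consists of profiles with very thin spikes. For the rest of the paper let $\cR=[0,\frac14]\times[\frac34,1]$. For $f:[0,1]\to\R$ and $(t,t')\in\cR$, consider the normalized signed area
\[
\cA f(t,t')=\frac{f(t)+f(t')}{2(t'-t)}-\frac1{(t'-t)^2}\int_t^{t'}f .
\]
The following lemma says that this area cannot concentrate near a nonzero value.

\begin{lemma}\label{lem:level}
For each $\Lambda>0$, the measure of $\{(t,t')\in\cR:\bigl||\cA f|-1\bigr|\le\epsilon\}$ tends to $0$ as $\epsilon\downarrow0$, uniformly over all $f$ with $f(0)=0$ and $\var f\le\Lambda$.
\end{lemma}

\begin{proof}
Suppose not. A sequence of such functions has a pointwise convergent subsequence, by Helly's theorem for generalized variations \cite{MO}. Passing to the limit, and changing sign if necessary, we find $f$ with $\var f\le\Lambda$ such that $\{\cA f=1\}$ has positive measure. This $f$ has only countably many discontinuities. We can therefore choose a point of $\{\cA f=1\}$ which is a density point of this set and a continuity point of $\cA f$. Near it there is a nondegenerate rectangle $R$, with sides parallel to the axes, such that $\cA f>1/2$ on $R$ and $\cA f=1$ at its four corners.

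Let $G(t,t')=(t'-t)^{-1}\int_t^{t'}f$. At the corners of $R$ we have $G=\frac12(f(t)+f(t'))-(t'-t)$, so the alternating sum of these four values is zero. But that sum equals
\[
\iint_R\partial_t\partial_{t'}G=\iint_R\frac{2\cA f}{t'-t}>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spikes}]
Write $h(p)=z/\|p\|^2$ and identify $V_2$ with $\R$. Fix $j\ge1$. We claim that there is $\epsilon_j\in(0,\frac14)$ such that, for all sufficiently small $a>0$ and all compactly supported controls,
\begin{equation}\label{eq:thin}
\iint_\Sigma\frac{ds\,dr}r\le\frac{\tn\beta^2}{4^ja^2},\qquad\Sigma=\bigl\{(s,r):\|P\|\ge1/j,\ \bigl||h(P)|-a\bigr|\le\epsilon_ja\bigr\}.
\end{equation}
Let $\pi(s,r)$ be the proportion of $(t,t')\in\cR$ for which $(s+tr,(t'-t)r)\in\Sigma$. The left side of \eqref{eq:thin} equals $\iint\pi\,ds\,dr/r$. So it suffices to prove $\pi\le4^{-j}\beta^2/a^2$, and we may assume $\pi>0$ and $\beta\le2^ja$.

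At the point $(s+tr,(t'-t)r)$, the mean of the control is $m+O(\beta)$, and the role of $X$ is played by
\[
u\longmapsto\frac{X(t+u(t'-t))-(1-u)X(t)-uX(t')}{t'-t},
\]
whose variation norm is $O(\beta)$. By Lemma~\ref{lem:expansion}, the corresponding increment $P'$ is $m+O(\beta)$, and its third coordinate is $\cA([m,X])(t,t')+O(\beta^2)$. Since $\pi>0$, we have $|m|\ge1/(2j)$ for small $a$. Hence
\[
\frac{h(P')}a=\cA f(t,t')+O_j(a),\qquad f=\frac{[m,X]}{a|m|^2},\qquad\var f\le\frac{2j\beta}a\le j2^{j+1}.
\]
For small $a$, every pair counted by $\pi$ thus satisfies $\bigl||\cA f|-1\bigr|\le2\epsilon_j$. As $|\cA f|\le4\var f$, this forces $\beta/a\ge1/(16j)$. By Lemma~\ref{lem:level}, we can fix $\epsilon_j$ in advance so that it also forces $\pi\le4^{-j}(16j)^{-2}$. This proves \eqref{eq:thin}.

Choose $a_j\le4^{-j}\epsilon_j$ for which \eqref{eq:thin} holds. Let $\Psi_j$ be the tent of height $2^ja_j^2$ over $[(1-\epsilon_j)a_j,(1+\epsilon_j)a_j]$. It is $2^{-j}$-Lipschitz, so $\Phi(u)=\sum_j\Psi_j(u^2)$ is Lipschitz, and $\Phi(u)\ge2^ju^4$ at $u=\sqrt{a_j}$.

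Given $c>0$, integrate $\Psi_j(|h(P)|)$ over $\{\|P\|\ge c\}$. If $j\ge1/c$, the integral is at most $2^{-j}\tn\beta^2$ by \eqref{eq:thin}. For each of the finitely many other $j$, the integrand is $O_c(h(P)^2)=O_c(\beta^2)$. Since $K_\Phi$ is even, Lemma~\ref{lem:square} and Corollary~\ref{cor:positive} finish the proof.
\end{proof}

\section{The energy lower bound and gluing}\label{sec:lower}

In this section we construct curves of infinite energy and then prove the three theorems. Until those proofs, $\G$ is nonabelian and $K\ge0$ is a lower semicontinuous homogeneous kernel. For a slope $b$ put
\[
I_K(b)=\iint_{0<s<t<1}K\bigl(\gamma_b(s)^{-1}\gamma_b(t)\bigr)\,ds\,dt .
\]
The energy of $\Gamma_b$ is at least a constant multiple of $I_K(b)$. We use two properties of this integral.

First, if the restriction of a slope to an interval of length $\ell$ is a compressed copy of $b$, then the pairs in that interval contribute $\ell I_K(b)$, by homogeneity.

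Second, if $b_N\to b$ weak-$*$ in $L^\infty$, then $\gamma_{b_N}\to\gamma_b$ uniformly, by \eqref{eq:ode} and induction on the layer. So Fatou's lemma gives $\liminf I_K(b_N)\ge I_K(b)$, even if the pairs with $t-s\le1/N$ are omitted from $I_K(b_N)$.

The \emph{corner} $b_{\lambda,a}$ is the slope equal to $\lambda-a$ on $[0,\frac12)$ and to $\lambda+a$ on $[\frac12,1]$. For $0<\eta\le1$ define
\[
\mathcal S_K(\eta)=\sup\sum_k\frac{I_K(b_{\lambda_k,a_k})}{|a_k|},
\]
the supremum being over finite families of disjoint nonempty intervals $(\lambda_k-|a_k|,\lambda_k+|a_k|)$ contained in $(-\eta,\eta)$. The next proposition reduces the construction of counterexamples to a computation with corners.

\begin{proposition}\label{prop:bellman}
If $I_K(b)\le M$ for all slopes with $|b|\le\eta$, then $\mathcal S_K(\eta/2)\le2M/\eta$. If $\mathcal S_K(\eta)=\infty$ for all $\eta\in(0,1]$, then for every such $\eta$ there is a continuous slope $b$ with $|b|\le\eta$ and $I_K(b)=\infty$.
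\end{proposition}

\begin{proof}
For $|\lambda|\le\eta$ let
\[
B(\lambda)=\sup\Bigl\{I_K(b):|b|\le\eta,\ \int_0^1b=\lambda\Bigr\}\in[0,M].
\]
Suppose $|\lambda|+|a|\le\eta$, and let $b_\pm$ be admissible for $B(\lambda\pm a)$. Let $b_N$ consist of $N$ copies of $b_-$ followed by $N$ copies of $b_+$, each compressed to length $1/(2N)$. Then $b_N$ is admissible for $B(\lambda)$, and $b_N\to b_{\lambda,a}$ weak-$*$. The pairs lying in a single copy contribute $\frac12(I_K(b_-)+I_K(b_+))$ to $I_K(b_N)$. The pairs with $t-s>1/N$ contribute at least $I_K(b_{\lambda,a})$ in the limit. Hence
\begin{equation}\label{eq:bellman}
B(\lambda)\ge I_K(b_{\lambda,a})+\tfrac12\bigl(B(\lambda-a)+B(\lambda+a)\bigr).
\end{equation}
Being bounded and midpoint concave, $B$ is concave on $(-\eta,\eta)$. Its one-sided derivatives on $[-\eta/2,\eta/2]$ are at most $2M/\eta$ in absolute value. For the intervals occurring in $\mathcal S_K(\eta/2)$, \eqref{eq:bellman} gives
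\[
\frac{I_K(b_{\lambda,a})}{|a|}\le\tfrac12\bigl(B'_+(\lambda-|a|)-B'_-(\lambda+|a|)\bigr).
\]
Summing over disjoint intervals proves the first assertion.

Under the second hypothesis, the first assertion provides slopes $b_j$ with $|b_j|\le2^{-j}\eta$ and $I_K(b_j)>2^j$, for $j\ge1$. By $L^1$ approximation and lower semicontinuity, we may take $b_j\in C_c(0,1)$. Place a compressed copy of $b_j$ on $[2^{-j},2^{1-j}]$ and set $b(0)=0$. The resulting slope is continuous, and $I_K(b)\ge\sum_j2^{-j}I_K(b_j)=\infty$.
\end{proof}

It remains to locate the increments of a corner.

\begin{lemma}\label{lem:corner}
Let $|\lambda|+|a|$ be sufficiently small and $(s,t)\in\cR$. For the curve $\gamma_{b_{\lambda,a}}$, the increment $P=P(s,t-s)$ satisfies $\|P\|\approx1$ and
\[
P_1=v+\lambda'w,\qquad P_2=c'a[v,w]+O(a^2),\qquad\theta(P)\gtrsim|a|^{1/n},
\]
where $|\lambda'-\lambda|\le|a|$ and $\frac29\le c'\le\frac14$.
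\end{lemma}

\begin{proof}
The formula for $P_1=m$ is clear, and it gives $\|P\|\approx1$. Let $\tau=(\frac12-s)/(t-s)\in[\frac13,\frac23]$. Then $X=-a\Lambda w$, where $\Lambda$ is the tent over $[0,1]$ with peak $2\tau(1-\tau)$ at $\tau$. Thus $\beta\lesssim|a|$. Integration by parts in \eqref{eq:expansion} gives
\[
Z_k=\frac a{(k-2)!}\Bigl(\int_0^1(u-1)^{k-2}\Lambda(u)\,du\Bigr)\ad_m^{k-1}w+O(a^2),\qquad2\le k\le n .
\]
The case $k=2$ is the formula for $P_2$. For $k=n$, the integrand has constant sign and $\ad_m^{n-1}w$ is close to $\ad_v^{n-1}w\ne0$. So $|Z_n|\gtrsim|a|$, and hence $\|Z\|\gtrsim|a|^{1/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
If (i) holds, then $0\le K_\Phi\le CK_{2n}$, and (ii) follows from Proposition~\ref{prop:majorants}. Clearly (ii) implies (iii).

Suppose that (i) fails. Replacing $\Phi$ by its left-continuous version, with value $0$ at $0$, we may assume that $K=K_\Phi$ is lower semicontinuous. For small $|\lambda|$ and $a>0$, integration over $\cR$ and Lemma~\ref{lem:corner} give $I_K(b_{\lambda,a})\gtrsim\Phi(ca^{1/n})$. Using $\lfloor\eta/a\rfloor$ disjoint intervals of length $2a$, we obtain, for small $\eta$,
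\[
\mathcal S_K(\eta)\gtrsim\eta\limsup_{a\downarrow0}\frac{\Phi(ca^{1/n})}{a^2}=\infty .
\]
Proposition~\ref{prop:bellman} now provides the curves of infinite energy, so (iii) fails. For the last assertion, take a nondecreasing $\Phi$ equal to $u^{2n}\log(1/u)$ near $0$. Then (i) fails, and $K_\Phi\lesssim_\alpha K_\alpha$ for every $\alpha<2n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Assume \eqref{eq:packing}, and regard the arcs $J(\phi,h)$ as real intervals. Let $F(t)$ be the supremum of the sums in \eqref{eq:packing} over disjoint intervals contained in $[-1,2\pi+1]\cap(-\infty,t]$. This function is nondecreasing. It is bounded, since every such family splits into two families of disjoint arcs. If $\phi\in[0,2\pi]$ and $J(\phi,h)=[t_1,t_2]$, then $F(t_2)\ge F(t_1-)+\Omega(\phi,h)/|h|$. So the finite Stieltjes measure $\nu=dF$ satisfies
\[
\Omega(\phi,h)\le|h|\,\nu(J(\phi,h)).
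\]

Let $R_\tau$ be the rotation by the angle $-\tau$ about the vertical axis, an isometric automorphism of $\HH$. If $\tau\in J(\phi,h)$, then $R_\tau p=(x',y',z)$ satisfies $|x'y'|\le\|p\|^2|\phi-\tau|\le|z|/2$. Hence $K_*(R_\tau p)\ge|h|/(2\|p\|)$, and
\[
0\le K(p)\le2\int K_*(R_\tau p)\,d\nu(\tau).
\]
The curves $R_\tau E$ all have the same regularity constant. Proposition~\ref{prop:majorants} and Minkowski's inequality show that $K$ is bounded on $E$.

Conversely, assume \eqref{eq:harnack} and suppose that \eqref{eq:packing} fails. Arcs of length at least a fixed positive number contribute a bounded amount. By compactness, there is therefore a direction such that the sums are unbounded over the arcs in each of its neighborhoods. After a rotation, this direction is $\phi=0$.

To an arc $J(\phi,h)$ near $0$ associate $\lambda=\tan\phi$ and $a=h/2$. The interval $(\lambda-|a|,\lambda+|a|)$ lies in $\tan J(\phi,h)$, so disjoint arcs give disjoint intervals. By Lemma~\ref{lem:corner}, for $(s,t)\in\cR$ the coordinates $(\phi',h')$ of the increment satisfy $|\phi'-\phi|\le|h|$ and $\frac1{16}\le h'/h\le1$. Four applications of \eqref{eq:harnack} give $\Omega(\phi,h)\le A^4\Omega(\phi',h')$. Thus $I_K(b_{\lambda,a})\gtrsim\Omega(\phi,h)$, and $\mathcal S_K(\eta)=\infty$ for all $\eta$. Proposition~\ref{prop:bellman} completes the proof.
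\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Part (a) follows from Propositions~\ref{prop:transfer} and~\ref{prop:signed}.

For (b), let $K$ be homogeneous and let $I$ be a segment of $E=\R e$. Then
\[
\langle T_{K,E,\eps}\1_I,\1_I\rangle=c\bigl(K(e)+K(-e)\bigr)\log(1/\eps)+O(1)
\]
as $\eps\downarrow0$, with $c>0$. Boundedness on $E$ forces $K(e)+K(-e)=0$. If this holds for all $e$, then (a) applies. The other implication is trivial.

For (c), let $\Psi(t)=\int_0^t\omega$, so that $\Psi(t)/t^2\to\infty$ as $t\downarrow0$. Let $N$ be a smooth positive function on $\G\setminus\{0\}$ with $N\circ\delta_r=rN$, and put
\[
K(p)=\frac1{N(p)}\Psi\Bigl(\frac{|p_2|}{N(p)^2}\Bigr).
\]
The gradient of $y\mapsto\Psi(|y|)$ is $\omega(|y|)y/|y|$, which has modulus of continuity $O(\omega)$ by concavity. So $K\in C^{1,\omega}_{\rm loc}(\G\setminus\{0\})$, and $K$ vanishes on $V_1$. Lemma~\ref{lem:corner} gives $I_K(b_{\lambda,a})\gtrsim\Psi(c|a|)$. As in the proof of Theorem~\ref{thm:profile}, $\mathcal S_K(\eta)=\infty$ for all $\eta$, and some $C^1$ curve $\Gamma_b$ has infinite energy.
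\end{proof}

\begin{remark}\label{rem:GS}
There are Carnot groups of every step $\kappa\ge4$ with $n=4$. Let $\mathfrak l$ be the quotient of the free Lie algebra on $V_1=\R^5$ by the ideal generated by all $\ad_v^4w$, $v,w\in V_1$. These relations span the image of a linear map on $\mathrm{Sym}^4V_1\otimes V_1$ that kills $\mathrm{Sym}^5V_1$. Their span therefore has dimension at most $350-126=224$. By the Golod--Shafarevich inequality \cite{GS}, the Hilbert series $H$ of the enveloping algebra of $\mathfrak l$ satisfies $(1-5t+224t^5)H(t)\ge1$ coefficientwise. The polynomial is negative at $t=1/4$, so $H(1/4)=\infty$. By the Poincar\'e--Birkhoff--Witt theorem, $\mathfrak l$ is infinite dimensional. Truncating it above degree $\kappa$ gives a Carnot group of step $\kappa$ in which the critical exponent of Theorem~\ref{thm:profile} is $8$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bu} D. L. Burkholder, \emph{Boundary value problems and sharp inequalities for martingale transforms}, Ann. Probab. 12 (1984), 647--702.

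\bibitem{CKN} J. Cheeger, B. Kleiner and A. Naor, \emph{Compression bounds for Lipschitz maps from the Heisenberg group to $L_1$}, Acta Math. 207 (2011), 291--373.

\bibitem{CL} V. Chousionis and S. Li, \emph{Nonnegative kernels and $1$-rectifiability in the Heisenberg group}, Anal. PDE 10 (2017), 1407--1428.

\bibitem{CLZ26} V. Chousionis, S. Li and L. Zhang, \emph{On singular integrals with non-negative kernels in the Heisenberg group}, arXiv:2605.17680.

\bibitem{CLZ19} V. Chousionis, S. Li and S. Zimmerman, \emph{The traveling salesman theorem in Carnot groups}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1804.05646.

\bibitem{CLZi} V. Chousionis, S. Li and S. Zimmerman, \emph{Singular integrals on $C^{1,\alpha}$ regular curves in Carnot groups}, J. Anal. Math. 146 (2022); arXiv:1912.13279.

\bibitem{D84} G. David, \emph{Op\'erateurs int\'egraux singuliers sur certaines courbes du plan complexe}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 157--189.

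\bibitem{D91} G. David, \emph{Wavelets and singular integrals on curves and surfaces}, Lecture Notes in Math. 1465, Springer, 1991.

\bibitem{DJ} G. David and J.-L. Journ\'e, \emph{A boundedness criterion for generalized Calder\'on--Zygmund operators}, Ann. of Math. 120 (1984), 371--397.

\bibitem{FO} K. F\"assler and T. Orponen, \emph{Singular integrals on regular curves in the Heisenberg group}, J. Math. Pures Appl. 153 (2021), 30--113.

\bibitem{GS} E. S. Golod and I. R. Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 261--272.

\bibitem{HMP} J. Hern\'andez, J. Mateu and L. Prat, \emph{$L^2$-boundedness of the $n$-th Calder\'on commutator on Lipschitz graphs}, arXiv:2606.04682.

\bibitem{J} P. W. Jones, \emph{Square functions, Cauchy integrals, analytic capacity, and harmonic measure}, in Lecture Notes in Math. 1384, Springer, 1989, 24--68.

\bibitem{Li} S. Li, \emph{Stratified $\beta$-numbers and traveling salesman in Carnot groups}, J. Lond. Math. Soc. 106 (2022); arXiv:1902.03268.

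\bibitem{Ly} T. Lyons, \emph{Differential equations driven by rough signals (I): an extension of an inequality of L. C. Young}, Math. Res. Lett. 1 (1994), 451--464.

\bibitem{MO} J. Musielak and W. Orlicz, \emph{On generalized variations (I)}, Studia Math. 18 (1959), 11--41.

\bibitem{P} P. Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

\bibitem{T09} X. Tolsa, \emph{Uniform rectifiability, Calder\'on--Zygmund operators with odd kernel, and quasiorthogonality}, Proc. Lond. Math. Soc. 98 (2009), 393--426.

\bibitem{T14} X. Tolsa, \emph{Analytic capacity, the Cauchy transform, and non-homogeneous Calder\'on--Zygmund theory}, Progress in Math. 307, Birkh\"auser, 2014.

\bibitem{Y} L. C. Young, \emph{An inequality of the H\"older type, connected with Stieltjes integration}, Acta Math. 67 (1936), 251--282.

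\bibitem{Z} L. Zhang, \emph{Sharp boundedness criteria for nonnegative kernels on regular curves in the Heisenberg group}, arXiv:2610.27730.

\end{thebibliography}
\end{document}
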